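\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{qn}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\overline{k}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\pig}{\pi_1^{\mathrm{geom}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Class field towers and maps between curves]{Class field towers, zeta functions, and maps between curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be curves of genus at least two over a finite field, both of class number greater than one. Sutherland and Voloch asked whether $Y$ must dominate $X$ if the $L$-polynomial of each layer of the Hilbert class field tower of $X$ divides that of the corresponding layer for $Y$. We show that the answer is negative over every finite field. In all sufficiently large characteristics, we give examples in which $Y$ does not dominate $X$ even over the algebraic closure. We also exhibit two geometrically non-isomorphic curves of genus five over $\F_2$ with a common Hilbert class field.
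\end{abstract}

\maketitle

\section{Introduction}

By theorems of Tamagawa and Mochizuki \cite{tamagawa,mochizuki}, a hyperbolic curve over a finite field is determined by its \'etale fundamental group. The zeta function is far easier to compute, but it only determines the Jacobian up to isogeny. Sutherland and Voloch \cite{sv} proposed an invariant between these two, namely the sequence of zeta functions along the Hilbert class field tower.

Throughout, $k=\F_q$ has characteristic $p$, and a \emph{curve} is smooth, projective and geometrically connected. We write $J_X$ for the Jacobian of a curve $X$ over $k$, and $L(X)\in\Z[T]$ for the numerator of its zeta function. A divisor class $D$ of degree one maps $X$ to $J_X$ by $x\mapsto x-D$. Pulling back the isogeny $1-F$, where $F$ is Frobenius, gives an \'etale cover
\[H_D(X)\to X\]
with Galois group $J_X(k)$. This cover is a \emph{Hilbert class field} of $X$, and changing $D$ replaces it by a twist. A \emph{tower} over $X$ is a sequence $X=X_0,X_1,X_2,\ldots$ in which each curve is a Hilbert class field of the preceding one.

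\begin{conj}[{\cite[Conjecture 2.2]{sv}, as formulated in \cite{cv}}]\label{conj:sv}
Let $X$ and $Y$ be curves over $k$ of genus at least two. If there are towers with $L(X_n)=L(Y_n)$ for all $n\geq0$, then $X$ is isomorphic to a Galois conjugate of $Y$.
\end{conj}

A dominant map $Y\to X$ lifts to suitable towers, and so forces $L(X_n)$ to divide $L(Y_n)$ for every $n$. A failure of divisibility can therefore certify that no such map exists. Sutherland and Voloch asked whether this is the only obstruction. We state their question with the same convention on twists as in the conjecture.

\begin{qn}[{\cite[Question 2.4]{sv}}]\label{mainq}
Let $X$ and $Y$ be curves over $k$ of genus at least two and class number greater than one. Suppose that there are towers such that $L(X_n)$ divides $L(Y_n)$ for all $n\geq0$. Is there a dominant map $Y\to X$?
\end{qn}

Two limitations on a positive answer are recorded in \cite{sv}:
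\begin{enumerate}
\item By an example of Creutz, the answer is negative if $X$ is allowed to have class number one, in which case its tower is constant.
\item A generalization of Creutz's example shows that no fixed number of layers suffices. If $X(k)=\emptyset$ and $N$ is given, then a suitable curve $Y$ through the origin of $J_{X_N}$ satisfies the divisibility for $n\leq N$, and has no map to $X$.
\end{enumerate}
In the second construction the curve $Y$ depends on $N$, so that it leaves Question~\ref{mainq} open. There is more work on isomorphisms. Booher and Voloch \cite{bv} recover a curve from the individual $L$-functions attached to its Hilbert class fields over extensions of $k$. Curves which cannot be distinguished by the zeta functions of certain covers of bounded degree are studied in \cite{doubly}.

\subsection{The main results}

We answer Question~\ref{mainq} in the negative, in two ways. The first applies over every finite field. It also shows that one cannot repair the statement by requiring divisibility for all towers over $X$, or by shifting the indices.

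\begin{theorem}\label{thm:pointless}
Let $X$ be a curve over $k$ of genus at least two with $X(k)=\emptyset$, and let $r\geq0$. There is a curve $Y$ over $k$, of genus at least two and class number greater than one, such that:
\begin{enumerate}
\item for every tower $(X_n)$ over $X$, there is a tower $(Y_n)$ over $Y$ for which $L(X_{n+r})$ divides $L(Y_n)$ for all $n\geq0$;
\item there is no $k$-morphism $Y\to X$.
\end{enumerate}
In particular, Question~\ref{mainq} has a negative answer over every finite field.
\end{theorem}

As in Creutz's example, the obstruction in Theorem~\ref{thm:pointless} is a rational point of $Y$, and it disappears when $k$ is enlarged. One might thus hope that divisibility still yields a map over $\kb$. Our second result shows that it does not.

\begin{theorem}\label{thm:main}
There is a constant $p_0$ with the following property. Over every finite field $k$ of characteristic $p>p_0$, there are a hyperelliptic curve $X$ of genus five and a curve $Y$ of genus at least five, both of class number greater than one, such that:
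\begin{enumerate}
\item there are towers for which $L(X_n)$ divides $L(Y_n)$ for all $n\geq0$;
\item every morphism $Y_{\kb}\to X_{\kb}$ is constant.
\end{enumerate}
\end{theorem}

In both theorems, $Y_1$ dominates $X_1$ although $Y$ does not dominate $X$. A similar phenomenon occurs for isomorphisms. Maskit \cite{maskit} proved that a closed Riemann surface of genus at least two is determined by its maximal abelian cover. The analogue for Hilbert class fields of curves is false.

\begin{theorem}\label{thm:same}
There are two curves of genus five and class number nine over $\F_2$, exactly one of which is hyperelliptic, that have a common Hilbert class field.
\end{theorem}

These two curves have different zeta functions, so they do not contradict Conjecture~\ref{conj:sv}. They show that the conjecture becomes false, even for curves of equal genus, if the single condition $n=0$ is omitted.

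The proofs are organized as follows.
\begin{enumerate}
\item In Section~\ref{sec:background}, we replace the infinitely many divisibility conditions by the existence of one abelian \'etale cover of $Y$.
\item In Section~\ref{sec:pointless}, we prove Theorem~\ref{thm:pointless} by slicing a free cyclic quotient of a product.
\item Section~\ref{sec:obstruction} supplies the geometric obstruction. For a hyperelliptic $X$, the Hilbert class field is a double cover of a curve $C$. Under an irreducibility hypothesis, the Chevalley--Weil formula shows that $J_C$ and $J_X$ have no common geometric factor. It follows that certain quartic covers of $C$ cannot dominate $X$.
\item In Section~\ref{sec:tetra}, we find one such cover which both absorbs the ramification of $X_1\to C$ and has $L$-polynomial divisible by $L(X)$. This proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:same} proves Theorem~\ref{thm:same} by a calculation with cubic characters.
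\end{enumerate}

\subsection*{A conjectural picture}

We do not settle Conjecture~\ref{conj:sv}. Moreover, our geometric examples use a special family of hyperelliptic curves, and the bound on the characteristic enters through a monodromy computation over $\C$. We expect that neither restriction is needed.

\begin{conj}
For every curve $X$ of genus at least two over a finite field, there is a curve $Y$ satisfying conclusions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main}.
\end{conj}

\subsection{Preliminaries on Hilbert class fields}\label{sec:background}

We write $H^1(X)=H^1(X_{\kb},\Q_\ell)$ for a prime $\ell\neq p$, and $\pig(X)=\pi_1(X_{\kb})$. We call a morphism \emph{full} if it is surjective on $\pig$. By unramified class field theory \cite[Chapter VI]{serre}, the image of $\pig(X)$ in $\pi_1(X)^{\mathrm{ab}}$ is $\Pic^0(X)=J_X(k)$, and $H_D(X)$ corresponds to the quotient $\Pic(X)/\Z D$. Consequently,
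\begin{equation}\label{eq:comm}
\pig(H_D(X))=\overline{[\pi_1(X),\pi_1(X)]}.
\end{equation}

\begin{lem}\label{lem:cft}
Let $f\colon Y\to X$ be a dominant morphism of curves over $k$.
\begin{enumerate}
\item The polynomial $L(X)$ divides $L(Y)$.
\item If $f$ is an abelian \'etale cover, then some $H_D(X)\to X$ factors through $f$.
\item For each class $D$ of degree one on $Y$, the map $f$ lifts to a dominant map $H_D(Y)\to H_{f_*D}(X)$.
\item If $f$ is full, then these lifts are full, and every class of degree one on $X$ has the form $f_*D$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $f^*\colon H^1(X)\to H^1(Y)$ is injective and commutes with Frobenius, which gives (1).

In (2), the Artin map is already surjective on $\Pic^0(X)$, because $Y$ is geometrically connected. Its kernel therefore contains a class $D$ of degree one, and $H_D(X)$ covers $Y$.

For (3), the homomorphism $f_*\colon J_Y\to J_X$ commutes with $1-F$ and sends $y-D$ to $f(y)-f_*D$.

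If $f$ is full, then $f_*\colon\Pic^0(Y)\to\Pic^0(X)$ is onto. As $f_*$ preserves degrees, it is onto in degree one as well. The map $\pi_1(Y)\to\pi_1(X)$ is also onto, so the lifts are full by \eqref{eq:comm}.
\end{proof}

\begin{cor}\label{cor:criterion}
Suppose that $L(X)$ divides $L(Y)$, and that there is an abelian \'etale cover of curves $Y'\to Y$ such that $Y'$ dominates a Hilbert class field of $X$. Then there are towers for which $L(X_n)$ divides $L(Y_n)$ for all $n\geq0$.
\end{cor}

\begin{proof}
Part (2) of Lemma~\ref{lem:cft} gives a dominant map $Y_1\to X_1$. Part (3) then gives dominant maps $Y_n\to X_n$ for all $n\geq1$, and part (1) applies.
\end{proof}

We will also use the following theorem of Weil; see \cite[Chapter 9]{rosen}. The formula for the degree is the finite field form of the Chevalley--Weil formula \cite{cw}.

\begin{theorem}\label{thm:weil}
Let $Z\to X$ be an abelian cover of curves over $k$ with group $A$, and let $g$ be the genus of $X$. Then
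\[L(Z)=L(X)\prod_{\chi\neq1}L(\chi,T),\]
where $\chi$ runs over the characters of $A$. If $\chi\neq1$ has conductor $\mathfrak f$, then $L(\chi,T)$ is a polynomial of degree $2g-2+\deg\mathfrak f$ with coefficients in $\Q(\chi)$, and its inverse roots have absolute value $\sqrt q$.
\end{theorem}

\section{Curves without rational points}\label{sec:pointless}

Theorem~\ref{thm:pointless} is a consequence of the following statement.

\begin{lem}\label{lem:pointed}
Let $Z_1,\ldots,Z_e$ be curves over $k$ of genus at least two. There are a curve $Y$ with $Y(k)\neq\emptyset$ and a Hilbert class field $Y_1\to Y$ of degree greater than one such that, for each $i$, the polynomial $L(Z_i)$ divides $L(Y)$ and there is a full morphism $Y_1\to Z_i$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:pointless}, assuming Lemma~\ref{lem:pointed}]
A curve has finitely many Hilbert class fields, so only finitely many curves occur as the layer $X_{r+1}$ of a tower over $X$. Apply the lemma to these curves. The resulting $Y$ has genus at least two and class number greater than one. It has a rational point, and hence no $k$-morphism to $X$.

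Let $(X_n)$ be any tower. We have $L(X_r)\mid L(X_{r+1})\mid L(Y)$, and there is a full map $Y_1\to X_{r+1}$. By part (4) of Lemma~\ref{lem:cft}, we can choose $Y_2,Y_3,\ldots$ successively, together with full maps $Y_n\to X_{n+r}$. This proves the divisibility for all $n$.

For the last assertion, take $r=0$. By \cite[Theorem 1.2]{poonen}, there are smooth plane curves of every large degree which avoid the finite set $\PP^2(k)$. They have class number greater than one, since curves of class number one have genus at most four \cite{ms}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pointed}]
Put $W=Z_1\times\cdots\times Z_e$. By the Weil bounds, there is an integer $m\geq2$ prime to $p$ for which $W$ has a point $w$ over $\F_{q^m}$. Choose an abelian variety $B$ over $k$ with a point $t\in B(k)$ of order $m$. For instance, one may take the Weil restriction of an elliptic curve from a finite field over which its $m$-torsion is rational. The automorphism
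\[\sigma(w_1,\ldots,w_m,b)=(w_2,\ldots,w_m,w_1,b+t)\]
generates a free action of $\Z/m\Z$ on $V'=W^m\times B$. The quotient $V$ is smooth, projective and geometrically connected.

The isogeny $F-1$ is surjective on $B(\kb)$, so there is a point $b$ with $Fb=b+t$. The point
\[v'=(w,Fw,\ldots,F^{m-1}w,b)\]
satisfies $Fv'=\sigma v'$. Its image $v$ therefore lies in $V(k)$.

By Poonen's Bertini theorem \cite[Theorem 3.3]{poonen}, a smooth projective variety over $k$ of dimension at least two has a smooth hypersurface section through any given rational point. The preimage of this section in a connected finite \'etale cover over $\kb$ is ample, and hence connected. So the section is geometrically connected, and its inclusion is full. Slicing repeatedly, we obtain a curve $Y\subset V$ through $v$ whose inclusion is full.

It follows that $H^1(V)$ injects into $H^1(Y)$. The space $H^1(V)=H^1(V')^\sigma$ contains the diagonal copy of $H^1(W)=\bigoplus_iH^1(Z_i)$. Thus each $L(Z_i)$ divides $L(Y)$.

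The preimage $Y'\subset V'$ of $Y$ is geometrically connected, and is a cyclic \'etale cover of $Y$ of degree $m$. By Lemma~\ref{lem:cft}, it is covered by a Hilbert class field $Y_1$ of $Y$. It remains to show that the map $Y_1\to W$ given by the first coordinate is full.

By \eqref{eq:comm}, the image of $\pig(Y_1)$ in $\pi_1(V)$ contains all commutators. Write $\Pi=\pig(W)$, so that
\[\pig(V')=\Pi^m\times\pig(B).\]
An element $c\in\pi_1(V)$ lying over $\sigma$ conjugates the first copy of $\Pi$ to a different copy. For any $\gamma$ in the first copy, the commutator $\gamma\cdot c\gamma^{-1}c^{-1}$ therefore has first coordinate $\gamma$. So $Y_1\to W$ is full, as are its compositions with the projections to the $Z_i$.
\end{proof}

\section{An obstruction over the algebraic closure}\label{sec:obstruction}

In this section $p$ is odd, and $X$ is a hyperelliptic curve over $k$ of genus $g\geq4$, with hyperelliptic involution $\iota$ and a rational Weierstrass point $D$. The embedding $x\mapsto x-D$ intertwines $\iota$ with multiplication by $-1$ on $J_X$. Hence $-1$ preserves the Hilbert class field
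\[Z=H_D(X)=(1-F)^{-1}(X)\subset J_X,\]
and acts on it as a lift of $\iota$. We put $C=Z/\{\pm1\}$.

We call a separable cover of degree four \emph{tetrahedral} if its Galois closure over $\kb$ has group $A_4$.

\begin{lem}\label{lem:obstruction}
Suppose that $L(X)$ is irreducible over the maximal abelian extension $\Qab$ of $\Q$. If $Y\to C$ is tetrahedral, then every morphism $Y_{\kb}\to X_{\kb}$ is constant.
\end{lem}

\subsection{Separating the Jacobians}

Each nontrivial character of the group of $Z\to X$ occurs in $H^1(Z)$ with multiplicity $2g-2$, which is too small to accommodate a copy of $H^1(X)$. This gives the first step of the proof.

\begin{lem}\label{lem:hom}
If $L(X)$ is irreducible over $\Qab$, then $\Hom_{\kb}(J_C,J_X)=0$.
\end{lem}

\begin{proof}
The subspaces $H^1(C)$ and $H^1(X)$ of $H^1(Z)$ lie in opposite eigenspaces of the involution. So $L(C)L(X)$ divides $L(Z)$. By Theorem~\ref{thm:weil}, every Frobenius eigenvalue $\beta$ of $C$ has degree at most $2g-2$ over $\Qab$.

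A nonzero homomorphism $J_C\to J_X$ would be defined over some $\F_{q^m}$. We would then have $\beta^m=\alpha^m$ for some such $\beta$ and some Frobenius eigenvalue $\alpha$ of $X$. The ratio $\alpha/\beta$ is a root of unity, so that $\Qab(\alpha)=\Qab(\beta)$. This is impossible, as $\alpha$ has degree $2g$ over $\Qab$.
\end{proof}

\subsection{Traces of maps to a hyperelliptic curve}

\begin{proof}[Proof of Lemma~\ref{lem:obstruction}]
We work over $\kb$. Suppose that $\phi\colon Y\to X$ is nonconstant, and let $\widehat Y\to C$ be the Galois closure of $Y\to C$. Composing $\phi$ with the four $C$-morphisms $\widehat Y\to Y$ gives nonconstant maps $\phi_1,\ldots,\phi_4\colon\widehat Y\to X$, which $A_4$ permutes through its action on the indices. For $y\in\widehat Y$, put
\[\Delta_y=\phi_1(y)+\cdots+\phi_4(y).\]
The morphism $y\mapsto[\Delta_y]$ to the Picard variety of degree four is $A_4$-invariant, and so factors through $C$. By Lemma~\ref{lem:hom}, it is constant.

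Thus the divisors $\Delta_y$ move in a single class $\Delta$, and $h^0(\Delta)\geq2$. By Riemann--Roch,
\[h^0(K_X-\Delta)=h^0(\Delta)+g-5\geq1.\]
So there is an effective divisor $\Theta$ such that $\Delta_y+\Theta$ is canonical for every $y$. All effective canonical divisors of $X$ are $\iota$-invariant. For all but finitely many $y$, the point $\iota\phi_1(y)$ is not in the support of $\Theta$, and must then be in the support of $\Delta_y$. Hence $\iota\phi_1=\phi_j$ for some $j$. As $\phi_1$ is nonconstant, we have $\iota\phi_1\neq\phi_1$, and so $j\neq1$.

The stabilizer of the index $1$ is transitive on $\{2,3,4\}$, so that
\[\phi_2=\phi_3=\phi_4=\iota\phi_1.\]
Now $\phi_2$ is fixed by the stabilizers of both $2$ and $3$, and these generate $A_4$. It follows that $\phi_1=\phi_2=\iota\phi_1$, a contradiction.
\end{proof}

\section{Tetrahedral covers and the proof of Theorem~\ref{thm:main}}\label{sec:tetra}

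Assume that $p>3$. The transformation $\tau(x)=1/(1-x)$ has order three. We call $t=(t_1,\ldots,t_6)$ \emph{admissible} if the eighteen points $\tau^j(t_i)$ are distinct and different from $\infty$. For admissible $t$, let $X_t$ be the curve
\begin{equation}\label{eq:family}
y^2=\prod_{i=1}^6(x-t_i)\bigl((1-t_i)x-1\bigr).
\end{equation}
It has genus five, and is branched over the twelve points $t_i$ and $\tau(t_i)$. We will prove two facts about these curves.

\begin{lem}\label{lem:construction}
Let $t\in k^6$ be admissible, let $X=X_t$, and let $Z\to C$ be as in Section~\ref{sec:obstruction}. There is a tetrahedral cover $Y\to C$ over $k$ such that $L(X)$ divides $L(Y)$, and there is an \'etale double cover of curves $Y'\to Y$ such that $Y'$ dominates $Z$.
\end{lem}

\begin{lem}\label{lem:irreducible}
There is a constant $p_0$ such that, if $k$ has characteristic $p>p_0$, then $L(X_t)$ is irreducible over $\Qab$ for some admissible $t\in k^6$.
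\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:construction} and~\ref{lem:irreducible}]
Choose $X=X_t$ by Lemma~\ref{lem:irreducible}, and then $Y$ by Lemma~\ref{lem:construction}. Conclusion (1) follows from Corollary~\ref{cor:criterion}, and conclusion (2) from Lemma~\ref{lem:obstruction}. The genus of $Y$ is at least five because $L(X)\mid L(Y)$. The class number of $X$ is even since its Weierstrass points are rational, and that of $Y$ is even because of the cover $Y'$.
\end{proof}

\subsection{Constructing the cover}

The first half of the next proof is a special case of Recillas's trigonal construction \cite{recillas}. That construction was applied to hyperelliptic Jacobians over finite fields by Smith \cite{smith}.

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
Put $a(x)=\prod_i(x-t_i)$, and $a_j=a\circ\tau^{-j}$ for $j\in\Z/3\Z$. The function $a_j$ has odd order exactly at the six points $\tau^j(t_i)$. The equations
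\[y_j^2=a_{j+1}a_{j+2},\qquad y_0y_1y_2=a_0a_1a_2\]
therefore define a curve $\Sigma$ which is a Galois cover of the $x$-line with group $V_4=(\Z/2\Z)^2$. The automorphism $f\mapsto f\circ\tau^{-1}$ of $k(x)$ extends to $k(\Sigma)$ by $y_j\mapsto y_{j+1}$. Together with $V_4$, it generates a group $A_4$ of $k$-automorphisms of $\Sigma$, whose fixed field $k(x)^\tau=k(s)$ is rational.

The right side of \eqref{eq:family} equals $x^6a_0a_1$, so $X$ is the quotient of $\Sigma$ by a subgroup of order two. Let $S$ be the quotient by a subgroup of order three. Since $\Sigma/V_4$ has genus zero, we have
\[H^1(\Sigma)\cong\rho\otimes M,\]
where $\rho$ is the irreducible representation of $A_4$ of dimension three, and where Frobenius acts on $M$. A subgroup of order two or three fixes exactly a line in $\rho$. Thus $H^1(X)\cong M\cong H^1(S)$, and
\begin{equation}\label{eq:sameL}
L(S)=L(X).
\end{equation}

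Choose the coordinate $s$ so that $x=t_1$ lies over $s=\infty$. The inertia groups of $\Sigma\to\PP^1_s$ over $\infty$ have order two. An involution in $A_4$ is a double transposition, so the quartic cover $S\to\PP^1_s$ has ramification index two at \emph{every} point over $\infty$. Let $s_1\in\F_{q^2}$ be the image of a fixed point of $\tau$. The inertia groups over $s_1$ have order three.

Choose distinct closed points $Q_1,Q_2$ of $C$ outside the branch locus of $Z\to C$, with $Q_2$ of even degree. By weak approximation, there is a function $u\colon C\to\PP^1_s$ over $k$ such that:
\begin{enumerate}
\item $u$ has a simple pole at $Q_1$ and at each branch point of $Z\to C$;
\item $u$ is unramified at $Q_2$, and takes the value $s_1$ at a geometric point over $Q_2$.
\end{enumerate}
The composite $Z\to C\to\PP^1_s$ is unramified at some point over $\infty$ and at some point over $s_1$. The geometric monodromy group of the pullback of $\Sigma$ to $Z$ therefore contains elements of orders two and three, and so equals $A_4$. The same is then true of the pullback to $C$.

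Let $Y$ and $Y'$ be the normalizations of $C\times_{\PP^1_s}S$ and $Z\times_{\PP^1_s}S$. Both are geometrically connected, and $Y\to C$ is tetrahedral. Since $Y$ dominates $S$, equation \eqref{eq:sameL} shows that $L(X)$ divides $L(Y)$.

Finally, $Y'$ dominates $Z$, and $Y'\to Y$ is the normalized pullback of the tame double cover $Z\to C$. Over each branch point of this double cover, all ramification indices of $Y\to C$ are two, by the choice of $u$. By Abhyankar's lemma, $Y'\to Y$ is \'etale.
\end{proof}

\subsection{Monodromy and irreducibility}

To prove Lemma~\ref{lem:irreducible}, we follow Chavdarov's method \cite{chavdarov} of prescribing the $L$-polynomial modulo auxiliary primes. Let $U$ be the open subscheme of $\mathbb A^6_{\Z[1/6]}$ parametrizing admissible tuples.

\begin{lem}\label{lem:monodromy}
For all sufficiently large primes $\ell$, the monodromy group of the family \eqref{eq:family} over $U(\C)$, acting on $H_1(X_t,\F_\ell)$, is $\Sp_{10}(\F_\ell)$.
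\end{lem}

\begin{proof}
Let $i\neq j$. At a general point of the hypersurface $t_i=\tau(t_j)$, exactly two of the twelve branch points coincide. A small loop around this hypersurface turns them once around each other. It therefore acts on $H_1(X_t,\Z)$ by
\[v\mapsto v\pm2\langle v,\delta_{ij}\rangle\delta_{ij},\]
where $\delta_{ij}$ is the class of the circle over an arc from $t_i$ to $\tau(t_j)$.

Recall that $H_1(X_t,\F_2)$ is the space of even subsets of the branch locus modulo complementation, and that the intersection form counts common elements modulo two. The reduction of $\delta_{ij}$ is the pair $\{t_i,\tau(t_j)\}$. These pairs are the edges of a connected graph on the twelve branch points. So they span $H_1(X_t,\F_2)$, and the $\delta_{ij}$ span $H_1(X_t,\Q)$. Moreover, two of the $\delta_{ij}$ have odd intersection number when the corresponding edges are adjacent.

Hence, for all large $\ell$, the $\delta_{ij}$ span $H_1(X_t,\F_\ell)$, and any two of them are joined by a chain in which consecutive terms pair nontrivially. A nonzero subspace invariant under the transvections above pairs nontrivially with some $\delta_{ij}$. It then contains this vector, and so contains all of them. Thus the transvections generate an irreducible group. By a theorem of McLaughlin \cite{mclaughlin}, for an odd prime $\ell$ the only irreducible subgroup of $\Sp_{10}(\F_\ell)$ generated by transvections is the whole group.
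\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:irreducible}]
Fix distinct primes $\ell_1,\ell_2,\ell_3\geq11$ as in Lemma~\ref{lem:monodromy}, and let $N$ be their product. No two of the groups $\Sp_{10}(\F_{\ell_i})$ have a common nontrivial quotient. By Goursat's lemma, the monodromy group modulo $N$ is $\Sp_{10}(\Z/N\Z)$. Equivalently, the cover of $U_{\C}$ parametrizing symplectic bases of the $N$-torsion of $J_{X_t}$ is irreducible. Geometric irreducibility spreads out, so the geometric monodromy group modulo $N$ is the same in all large characteristics.

We now apply the Chebotarev theorem, in the form which is uniform over the fibers of a scheme of finite type over $\Z$ \cite[Theorem 9.7.13]{ks}. It gives a constant $p_0$ such that, for $p>p_0$ and any power $q$ of $p$, every symplectic similitude of $(\Z/N\Z)^{10}$ with multiplier $q$ is conjugate to the Frobenius of $J_{X_t}$ for some $t\in U(\F_q)$.

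The characteristic polynomial of this Frobenius has the form
\[P(T)=T^5Q(T+q/T),\]
with $Q\in\Z[T]$ monic of degree five. We may prescribe $Q$ modulo each $\ell=\ell_i$ to be any separable monic quintic. Indeed, if $r$ generates $\F_{\ell^d}$ over $\F_\ell$, then the matrix
\[\begin{pmatrix}0&-q\\1&r\end{pmatrix}\]
acts on $\F_{\ell^d}^2$ as a similitude with multiplier $q$ for the form $\mathrm{Tr}\circ\det$. Its characteristic polynomial over $\F_\ell$ is the norm of $T^2-rT+q$, and we can take orthogonal sums of such blocks. We choose $t$ so that:
\begin{enumerate}
\item $Q$ is irreducible modulo $\ell_1$;
\item modulo $\ell_2$, it is an irreducible quadratic times three distinct linear factors;
\item modulo $\ell_3$, it has five distinct roots $r_1,\ldots,r_5\in\F_{\ell_3}$, where $r_1^2-4q$ is a nonsquare and the other four $r_i^2-4q$ are nonzero squares.
\end{enumerate}
The third choice is possible, since each of the two types of $r$ occurs at least $(\ell_3-3)/2\geq4$ times in $\F_{\ell_3}$.

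By (3), the reduction of $P$ modulo $\ell_3$ is an irreducible quadratic times eight distinct linear factors. So $P$ has ten distinct roots, which form five pairs $\{\alpha,q/\alpha\}$. Its Galois group $G$ preserves this pairing and contains a transposition, which necessarily exchanges the two roots of one pair. By (1) and (2), the action of $G$ on the five pairs contains a $5$-cycle and a transposition. It follows that
\[G=(\Z/2\Z)^5\rtimes S_5.\]
The Galois group of $P$ over $\Qab$ is $[G,G]$. This subgroup contains $A_5$ and all even sign changes, and so is transitive on the ten roots. Thus $P$, and with it $L(X_t)$, is irreducible over $\Qab$.
\end{proof}

\section{Two curves with a common Hilbert class field}\label{sec:same}

In this section $k=\F_2$. We construct the curves of Theorem~\ref{thm:same} as cyclic cubic covers of the elliptic curve
\[E\colon y^2+y=x^3.\]
Its rational points are the origin $O$ and the points $P=(0,0)$ and $P'=(0,1)$. It has three places of degree two: a place $R_0$ over $x+1$, and places $R_1,R_2$ over $x^2+x+1$. We have $R_0\sim2O\sim P+P'$.

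\subsection{Two cubic characters}

Identify $\F_4^\times$ with the group of complex cube roots of unity, and let $\omega$ be a generator. Define a ray class character $\theta$ of the $x$-line, of conductor $x^2+x+1$, by
\[\theta(\infty)=\omega,\qquad\theta(f)=\omega^{\deg f}f(\omega)\]
for irreducible polynomials $f\neq x^2+x+1$. Let $\chi_0$ be its pullback to $E$.

The group $\Pic(E)$ is the direct sum of $\Z O$ and the group of order three generated by $P-O$. Let $\psi$ be its character with $\psi(O)=\psi(P-O)=\omega$, and put $\chi_1=\chi_0\psi$. Both $\chi_0$ and $\chi_1$ have order three and conductor $R_1+R_2$. Their values at the remaining places of degree at most two are:
\[
\begin{array}{c|cccc}
 &O&P&P'&R_0\\ \hline
\chi_0&\omega&\omega^2&\omega^2&1\\
\chi_1&\omega^2&\omega&\omega^2&\omega^2
\end{array}
\]
Let $C_i\to E$ be the cover corresponding to $\chi_i$. It is totally and tamely ramified at four geometric points, so $C_i$ has genus five.

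\begin{lem}\label{lem:nine}
Both $C_0$ and $C_1$ have class number nine.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:weil}, each $L(\chi_i,T)$ has degree four, with inverse roots of absolute value $\sqrt2$. It therefore has the form
\[1+c_1T+c_2T^2+2\epsilon\,\overline{c_1}\,T^3+4\epsilon T^4,\qquad\text{where } c_2=\epsilon\,\overline{c_2}.\]
The coefficient $c_d$ is the sum of $\chi_i$ over the effective divisors of degree $d$ prime to the conductor. From the table,
\[c_1=\omega^2-1,\qquad c_2=1+2\omega+\chi_i(R_0).\]
For $\chi_0$ this gives $c_2=-2\omega^2$ and $\epsilon=\omega$. For $\chi_1$ it gives $c_2=\omega$ and $\epsilon=\omega^2$. Hence
\begin{align*}
L(\chi_0,T)&=1+(\omega^2-1)T-2\omega^2T^2+2(\omega^2-\omega)T^3+4\omega T^4,\\
L(\chi_1,T)&=1+(\omega^2-1)T+\omega T^2+2(1-\omega^2)T^3+4\omega^2T^4.
\end{align*}
The values at $T=1$ are $\omega-1$ and $1+2\omega^2$, each of norm three. So the class number of $C_i$ is $|E(\F_2)|\cdot|L(\chi_i,1)|^2=9$.
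\end{proof}

\subsection{Identifying the class fields}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
Let $\mathcal R$ be the ray class group of $E$ modulo $R_1+R_2$. Its subgroup $\mathcal R^0$ of degree zero is an extension of $E(\F_2)$ by $\F_4^\times\times\F_4^\times$, and so has order $27$. A nontrivial product $\chi_0^a\chi_1^b$ is either ramified or equal to $\psi^{\pm1}$, and in both cases it is nontrivial on $\mathcal R^0$. So $(\chi_0,\chi_1)$ takes all nine possible values on $\mathcal R^0$. In particular, there is a class $D\in\mathcal R$ of degree one on which both characters are trivial.

Let $M\to E$ be the abelian cover with group $\mathcal R/\Z D$. It is geometrically connected, has degree $27$, and factors through both $C_0$ and $C_1$. It is ramified only over $R_1$ and $R_2$, where the inertia groups are quotients of $\F_4^\times$. As $C_i\to E$ already has ramification index three at these places, $M\to C_i$ is an abelian \'etale cover of degree nine. By Lemmas~\ref{lem:cft} and~\ref{lem:nine}, the curve $M$ is a Hilbert class field of both $C_0$ and $C_1$.

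The cubic cover of the $x$-line defined by $\theta$ has genus zero, and $C_0$ is a double cover of it. So $C_0$ is hyperelliptic. Suppose that $C_1$ were geometrically hyperelliptic too. Its hyperelliptic involution would be defined over $\F_2$, and would commute with the group of $C_1\to E$. It would thus induce an involution of $E$ which preserves $\chi_1$ and has quotient of genus zero. Such an involution has the form $z\mapsto c-z$ with $c\in E(\F_2)$. It preserves $\{R_1,R_2\}$, and hence $R_0$. The two points of $R_0$ sum to $O$, so that $2c=O$ and $c=O$. But then the involution exchanges $P$ and $P'$, whereas $\chi_1(P)\neq\chi_1(P')$. So $C_1$ is not hyperelliptic.
\end{proof}

The place $R_0$ splits in $C_0$ and is inert in $C_1$, so that $|C_0(\F_4)|=10$ and $|C_1(\F_4)|=4$. If we continue both towers by the same tower over $M$, their zeta functions therefore differ in the bottom layer and in no other.

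\end{document}
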